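\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CL}{\mathbb{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\LMT}{LM^{-\tau}}
\newcommand{\LMTM}{LM^{-TM}}
\newcommand{\eps}{\epsilon}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\thc}{\operatorname{THC}}
\newcommand{\tot}{\operatorname{Tot}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\colim}{\operatorname{colim}}

\title{A Short Proof of the Cohen--Jones Isomorphism\\ for Symmetric Spectra}
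\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moriya proved that the Cohen--Jones ring spectrum $\LMTM$ of a closed manifold $M$ has an $A_\infty$-refinement which, for simply connected $M$, is equivalent to the topological Hochschild cohomology of the Spanier--Whitehead dual of $M$. We give a short proof. Our refinement is the totalization of the cosimplicial spectrum $\Map(\Sigma^\infty M_+,\Sigma^\infty M^{\bullet}_+)$. This cosimplicial spectrum has a strict McClure--Smith product and a strictly multiplicative map to the Hochschild complex, so no higher homotopies have to be constructed.
\end{abstract}
\begin{center}
MSC primary: 55P50, secondary: 55P43\\
Keywords: loop product, symmetric spectra, Atiyah duality, totalization
\end{center}
\tableofcontents

\section{Introduction}

Let $M$ be a closed smooth manifold of dimension $d$, and let $LM$ be its free loop space.

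Chas and Sullivan \cite{cs} discovered the loop product on the homology of $LM$. Cohen and Jones \cite{cj} showed that it comes from a product on the Thom spectrum $\LMTM$ in the stable homotopy category. For simply connected $M$ they also gave an argument identifying it with the cup product on the Hochschild cohomology of $C^*(M)$; see also \cite{cohen}. Moriya \cite{moriya} found gaps in that argument and proved its spectrum-level form. We give a new proof of his main theorem. Write $F(M)=\Sph^M$ for the ring spectrum of maps from $M$ to the sphere spectrum.

\begin{thm}[Moriya]\label{main}
There is a non-unital $A_\infty$-symmetric ring spectrum $\LMT$ with the following properties.
\begin{itemize}
\item[(1)] As a non-unital ring in the stable homotopy category, $\LMT$ is isomorphic to the Cohen--Jones ring spectrum $\LMTM$.
\item[(2)] If $M$ is simply connected and $Q$ is a fibrant and cofibrant replacement of the symmetric ring spectrum $F(M)$, then $\LMT$ and $\thc(Q,Q)$ are weakly equivalent non-unital $A_\infty$-symmetric ring spectra.
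\end{itemize}
\end{thm}

We first recall where the difficulty lies. The arguments of \cite{cj,cohen,moriya} use a cosimplicial spectrum with terms $M^n_+\wedge M^{-TM}$. Its two outer cofaces insert the foot of a normal vector, which plays the part of the basepoint of the loop. When two elements are multiplied, their feet are close but not equal, so the points of $M$ have to be moved. In the Hochschild complex of $F(M)$ nothing is moved. Consequently, associativity and the comparison with the Hochschild complex hold only up to homotopy. In \cite{moriya} these homotopies are made coherent by means of associahedra, an intermediate cosimplicial spectrum, and a monad built from marked trees. A further theorem on colored operads is then needed to compare the structures on the strict and the homotopy totalization.

We apply Atiyah duality before forming the cosimplicial object, and put
\[
\CL^n=\Map(\Sigma^\infty M_+,\Sigma^\infty M^n_+),\qquad \LMT=\tot\CL^\bullet .
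\]
An element of $\CL^n$ is a function of a point $x\in M$. The outer cofaces insert $x$, and functions are multiplied pointwise, so all factors of a product have the same basepoint. The McClure--Smith identities then hold exactly, and transposition is a strictly multiplicative cosimplicial map from $\CL^\bullet$ to the Hochschild complex. The equivalence in (2) is a zig-zag
\[
\LMT\longrightarrow\thc(A,B)\longleftarrow\thc(Q,Q)
\]
of algebras over a single operad, where $A$ and $B$ are a cofibrant and a fibrant model of $F(M)$. Thom spaces are multiplied only in the proof of (1). That is a statement in the homotopy category, and it takes two explicit homotopies. Our $\LMT$ is a different point-set model from Moriya's, and we use none of the results of \cite{moriya}.

Most of the ingredients are known. Our $\LMT$ is a version of the spectrum of sections of the fiberwise suspension spectrum of $LM\to M$. Cohen and Klein \cite{ck} describe $\LMTM$ in this way, using Atiyah duality with twisted coefficients \cite{klein01,maysig}. The compatibility of that description with products appears in \cite{ck,malm,cj2}; we prove the form we need. Klein \cite{klein06} obtained an $A_\infty$-structure from the Hochschild cohomology of $\Sigma^\infty\Omega M_+$, which Blumberg and Mandell \cite{bm} compared with that of $F(M)$ by Koszul duality. We do not use these two results. Our transposition map is modeled on the evaluation map of \cite{cj}, and our formula for moving loops is a variant of one in \cite{moriya}. The convergence of $\tot\CL^\bullet$ is a statement of Eilenberg--Moore type (compare \cite{bousfield}). We prove it by Goodwillie's method of cutting out intervals, familiar from spaces of knots \cite{sinha}. What we add is the observation that the section spectrum is a totalization which maps strictly multiplicatively to Hochschild cohomology. Like \cite{moriya}, we do not treat the passage from spectra to singular cochains.

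Section \ref{Sprelim} collects definitions and standard facts. In Section \ref{Sring} we construct $\LMT$ and prove (1). In Section \ref{Sequiv} we prove (2).

\subsection{Notation and terminology}

\begin{itemize}
\item Spaces are compactly generated weak Hausdorff. We put $S^k=\R^k\cup\{\infty\}$ and $[n]=\{0,\dots,n\}$. Loops are defined on $\T=[0,1]/0\sim1$, and $\gamma_1*\gamma_2$ denotes concatenation.
\item $\SP$ is the category of symmetric spectra of spaces, with the stable model structure \cite{hss,mms}. Its fibrant objects are the $\Omega$-spectra. We write $\otimes$ for the smash product, $\Map$ for the internal hom, $X^K$ for the cotensor with an unpointed space, and $\sigma:S^l\wedge X_k\to X_{l+k}$ for the structure maps. We put $\pi_iX=\colim_k\pi_{i+k}X_k$.
\item Let $T$ be a space of pointed CW homotopy type. We denote by $\Sigma^{-k}T$ the free symmetric spectrum on $T$ at level $k$, so that morphisms $\Sigma^{-k}T\to X$ are pointed maps $T\to X_k$. We have $\Sigma^{-k}T\otimes\Sigma^{-l}T'\cong\Sigma^{-k-l}(T\wedge T')$, and $\sigma$ defines a stable equivalence $\lambda:\Sigma^{-l-k}(S^l\wedge T)\to\Sigma^{-k}T$.
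\item A \emph{non-unital $A_\infty$-symmetric ring spectrum} is an algebra in $\SP$ over a non-symmetric topological operad which is empty in arity $0$ and weakly contractible in all other arities. Algebras joined by a zig-zag of algebra maps which are stable equivalences are weakly equivalent.
\end{itemize}

\section{Preliminaries}\label{Sprelim}

\subsection{Facts on symmetric spectra}

Call $X\in\SP$ \emph{semistable} if it has a $\pi_*$-isomorphism to an $\Omega$-spectrum. We use the following standard facts; see \cite[Sections 3.1 and 5.6]{hss} and \cite[Sections 7--9 and 12]{mms}.
\begin{itemize}
\item[(S1)] A $\pi_*$-isomorphism is a stable equivalence, and the converse holds between semistable spectra. The underlying symmetric spectrum of an orthogonal spectrum is semistable.
\item[(S2)] Levelwise homotopy fibers and cofibers give long exact sequences in $\pi_*$. Hence levelwise homotopy limits over finite posets and cotensors with finite complexes preserve $\pi_*$-isomorphisms.
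\item[(S3)] Let $X$ be semistable. If a map $T\to X_N$ induces isomorphisms $\colim_m\pi_{i+m+N}(S^m\wedge T)\to\pi_iX$ for all $i$, then $\Sigma^{-N}T\to X$ is a stable equivalence. (One may take $X$ fibrant, and $-\otimes\Sigma^{-N}S^0$ is a Quillen equivalence whose right adjoint is the $N$-fold shift.)
\item[(S4)] $\SP$ is a monoidal model category with cofibrant unit. Its monoids form a model category whose weak equivalences and fibrations are those of $\SP$. The unit $\Sph\to A$ of a cofibrant monoid is a cofibration in $\SP$.
\end{itemize}
The replacement $Q$ in Theorem \ref{main} refers to the model category in (S4).

\subsection{The Cohen--Jones ring spectrum}\label{SScj}

We recall the product of \cite{cj}, as formulated in \cite[Section 2.1]{moriya}. Fix an embedding $M\subset\R^N$ with $N$ large, and put
\[
e_t:M\to\R^{2N},\qquad e_t(x)=(tx,x)\qquad(0\le t\le1).
\]
Let $e$ be either the inclusion $M\subset\R^N$ or one of the $e_t$. Choose $\eps>0$ so small that, for all these $e$, the closed $\eps$-neighborhood $\nu_e$ of $e(M)$ is the normal disk bundle under the nearest-point projection $\pi_e:\nu_e\to M$.

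For a finite pointed CW complex $K$, let $M^K$ be the space of unpointed maps $K\to M$. Evaluation at the basepoint is a fibration $\ev:M^K\to M$. Put
\[
\Th_e(K)=\{(v,\gamma)\in\nu_e\times M^K\mid \pi_e(v)=\ev(\gamma)\}\,/\,\{v\in\partial\nu_e\}.
\]
This Thom space has pointed CW homotopy type by \cite{milnorcw}. We omit $e$ from the notation when it is the inclusion, and we omit $K$ when it is $\T$. By definition, $\LMTM=\Sigma^{-N}\Th$.

The product is built from three maps
\[
\Th\wedge\Th\xrightarrow{\ \mu\ }\Th_{e_1}\xleftarrow{\ h_1\ }\Th_{e_0}\xleftarrow{\ j\ }S^N\wedge\Th .
\]
The map $\mu$ sends $((v_1,\gamma_1),(v_2,\gamma_2))$ to the basepoint if $(v_1,v_2)\notin\nu_{e_1}$, and to $((v_1,v_2),\gamma_1'*\gamma_2')$ otherwise. The loops $\gamma'_1,\gamma'_2$ are supplied by a tubular neighborhood of $LM\times_MLM$. We need to know only that they vary continuously, are based at $\pi_{e_1}(v_1,v_2)$, and equal $\gamma_1,\gamma_2$ when $v_1=v_2\in M$.

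The homeomorphisms $h_t:\Th_{e_0}\to\Th_{e_t}$ come from a continuous family of isometries $\nu_{e_0}\cong\nu_{e_t}$ over $M$ which starts at the identity. The homotopy equivalence $j$ sends $w\wedge(v,\gamma)$ to $((w,v),\gamma)$ if $(w,v)\in\nu_{e_0}$, and to the basepoint otherwise.

\begin{defi}\label{Dcj}
The \emph{Cohen--Jones ring spectrum} is $\LMTM\in\Ho(\SP)$ with the product $\lambda\circ(\Sigma^{-2N}(h_1j))^{-1}\circ\Sigma^{-2N}\mu$.
\end{defi}

\subsection{The McClure--Smith product}\label{SSms}

We use the simplices $\Delta^n=\{0\le t_1\le\dots\le t_n\le1\}$, with the convention $t_0=0$, $t_{n+1}=1$. The coface $d^i$ repeats $t_i$, and the codegeneracy $s^i$ deletes $t_{i+1}$. For a cosimplicial spectrum $X^\bullet$, the totalization $\tot X^\bullet$ consists at level $k$ of the cosimplicial maps $\Delta^\bullet\to X^\bullet_k$.

A \emph{McClure--Smith product} on $X^\bullet$ is an associative family of products $X^p\otimes X^q\to X^{p+q}$ such that, for $a$ of degree $p$,
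\begin{gather*}
d^i(a\cdot b)=\begin{cases}d^ia\cdot b&(i\le p)\\ a\cdot d^{i-p}b&(i>p),\end{cases}\qquad
s^i(a\cdot b)=\begin{cases}s^ia\cdot b&(i<p)\\ a\cdot s^{i-p}b&(i\ge p),\end{cases}\\
d^{p+1}a\cdot b=a\cdot d^0b .
\end{gather*}
For $n\ge1$ let $\B(n)$ be the convex space of nondecreasing surjections $[0,1]\to[0,n]$, and let $\B(0)$ be empty. By \cite[Section 3]{ms}, these spaces form an operad, and $\tot$ is a functor from cosimplicial spectra with a McClure--Smith product to $\B$-algebras. The element $t\mapsto2t$ of $\B(2)$ acts by
\begin{equation}\label{Ems}
(a\cdot b)(t_1,\dots,t_n)=a(2t_1,\dots,2t_p)\cdot b(2t_{p+1}-1,\dots,2t_n-1),
\end{equation}
where $t_p\le1/2\le t_{p+1}$. This operation represents the product in $\Ho(\SP)$.

\subsection{Topological Hochschild cohomology}

Let $A\to B$ be a morphism of monoids in $\SP$, and put $\thc^n(A,B)=\Map(A^{\otimes n},B)$. The inner cofaces multiply adjacent arguments. The coface $d^0$ multiplies the value on the left by the first argument, and $d^{n+1}$ multiplies it on the right by the last. The codegeneracies insert the unit. Multiplication of values in $B$ is a McClure--Smith product, so $\thc(A,B)=\tot\thc^\bullet(A,B)$ is a $\B$-algebra. This is the $A_\infty$-structure meant in Theorem \ref{main}. Morphisms of monoids $A'\to A\to B\to B'$ induce a product-preserving morphism $\thc^\bullet(A,B)\to\thc^\bullet(A',B')$.

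\begin{lem}\label{Lthc}
Let $A,A'$ be cofibrant monoids and $B,B'$ fibrant monoids. Then $\thc^\bullet(A,B)$ is Reedy fibrant. If $A'\to A$ and $B\to B'$ are stable equivalences, so is $\thc(A,B)\to\thc(A',B')$.
\end{lem}
\begin{proof}
The $n$-th matching map is $\Map(-,B)$ applied to the $n$-fold pushout product of $\Sph\to A$. It is a fibration by (S4). Again by (S4), the morphism of cosimplicial spectra is a termwise stable equivalence, and $\tot$ preserves these between Reedy fibrant objects.
\end{proof}

\subsection{Cubical diagrams}

An $(n+1)$-cube is a functor $S\mapsto Y^S$ on the poset of subsets of $[n]$. For $S\ne\emptyset$, let $\Delta^S\subset\Delta^n$ be the face on which $t_i=t_{i+1}$ for all $i\notin S$. Let $\holim_nY$ be the object of natural families of maps $\Delta^S\to Y^S$, $S\neq\emptyset$. It is the homotopy limit over the nonempty subsets.

Constant maps give a morphism $Y^\emptyset\to\holim_nY$, whose homotopy fiber is the \emph{total fiber}. Dually, the \emph{total cofiber} is the homotopy cofiber of $\hocolim_{S\ne[n]}Y^S\to Y^{[n]}$. These are iterated fibers and cofibers. So for a cube of spectra, $\pi_i$ of the total fiber is $\pi_{i+n+1}$ of the total cofiber.

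A cosimplicial spectrum $Z^\bullet$ restricts to a functor $S\mapsto Z^{|S|-1}$ on the nonempty subsets of $[n]$. This gives natural morphisms $\tot Z^\bullet\to\tot_nZ^\bullet\to\holim_nZ^\bullet$, where $\tot_n$ is the partial totalization. We use two standard results.
\begin{itemize}
\item[(C1)] If $Z^\bullet$ is Reedy fibrant, then $\tot Z^\bullet$ is the limit of the tower of fibrations of $\Omega$-spectra $\{\tot_nZ^\bullet\}$, and $\tot_nZ^\bullet\to\holim_nZ^\bullet$ is a level equivalence. See \cite[Chapters X and XI]{bk} and \cite[Section 6]{sinha}, applied at each level.
\item[(C2)] Let $E$ be an $(n+1)$-cube of spaces whose square faces are homotopy pullbacks. If each map $E^{[n]\setminus\{i\}}\to E^{[n]}$ has nonempty path-connected homotopy fibers, then $\hocolim_{S\ne[n]}E^S\to E^{[n]}$ is $(2n+1)$-connected \cite[Theorem 2.4]{goodwillie}. (Its homotopy fibers are joins of $n+1$ connected spaces.)
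\end{itemize}

\section{An $A_\infty$-symmetric ring spectrum of sections}\label{Sring}

In this section $M$ need not be simply connected or orientable.

\subsection{Definition of $\LMT$}

\begin{defi}
Let $K$ be a finite pointed CW complex. A point of $\Gamma(K)_k$ is a pair $(f,c)$, where $f:M\to S^k$ is a map and $c$ is a continuous section of $\ev:M^K\to M$ over the open set $f^{-1}(\R^k)$. We call $f$ the \emph{sphere part} and $c$ the \emph{label}. We topologize $\Gamma(K)_k$ as a subspace of $\Map(M\times K,S^k\wedge M_+)$ by identifying $(f,c)$ with $(x,u)\mapsto f(x)\wedge c(x)(u)$. Suspensions and orthogonal groups act on the sphere part. This makes $\Gamma(K)$ an orthogonal spectrum, and hence a semistable symmetric spectrum.
\end{defi}

Since $S^k\wedge M_+$ is the one-point compactification of $\R^k\times M$, the label is subject to no condition as $f$ approaches $\infty$. More precisely:
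\begin{itemize}
\item[$(*)$] A continuous map $Z\to\Gamma(K)_k$ is the same as a map $f:Z\times M\to S^k$ together with a continuous lift $c:f^{-1}(\R^k)\to M^K$ of the projection to $M$.
\end{itemize}
All maps and homotopies into $\Gamma(K)_k$ below are continuous by $(*)$. In particular, $\Gamma$ is a contravariant functor of $K$ which preserves pointed homotopies.

Regard $[n]$ as a discrete space pointed at $0$, and put
\[
\CL^n=\Gamma([n])=(\Sigma^\infty M^n_+)^M .
\]
We write its elements as $(f;y_1,\dots,y_n)$, where the $y_i$ are functions of $x\in f^{-1}(\R^k)$ with values in $M$. We also set $y_0(x)=y_{n+1}(x)=x$. Let $d^i$ repeat $y_i$ and let $s^i$ delete $y_{i+1}$, as in $\Delta^\bullet$. Define
\[
(f;y_1,\dots,y_p)\cdot(f';y'_1,\dots,y'_q)=(f\cdot f';y_1,\dots,y_p,y'_1,\dots,y'_q),
\]
where $(f\cdot f')(x)=f(x)\wedge f'(x)$. This is a McClure--Smith product on $\CL^\bullet$. Indeed, $d^{p+1}a\cdot b$ and $a\cdot d^0b$ both insert $x$ between the two lists, and the other identities are immediate.

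\begin{defi}
$\LMT$ is the $\B$-algebra $\tot\CL^\bullet$.
\end{defi}

\begin{lem}\label{Ltot}
There is an isomorphism $\Gamma(\T)\cong\LMT$ which sends $(f,c)$ to the family
\[
\Delta^n\ni t\longmapsto(f;y_1,\dots,y_n),\qquad y_i(x)=c(x)(t_i).
\]
Under it, the product \eqref{Ems} becomes $(f,c)\cdot(f',c')=(f\cdot f',\,x\mapsto c(x)*c'(x))$.
\end{lem}
\begin{proof}
Let $(a^n)_n\in\tot\CL^\bullet_k$, and write $a^n(t)=(f;y_1,\dots,y_n)$. Compatibility with codegeneracies gives $f=a^0$ and $(f;y_i)=a^1(t_i)$. Compatibility with cofaces gives $a^1(0)=a^1(1)=(f;y_0)$. Thus $a^1$ determines the family, and it is a point of $\Gamma(\T)_k\subset\Map(M\times\T,S^k\wedge M_+)$. This defines a continuous inverse. The formula for the product is read off from \eqref{Ems}.
\end{proof}

\subsection{Atiyah duality with labels}

For $x,y\in M$ with $|x-y|<\eps$, define
\[
\psi_{y,x}:M\to M,\qquad\psi_{y,x}(z)=\pi(z+x-y).
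\]
Then $\psi_{y,x}(y)=x$ and $\psi_{x,x}=\id$.

Fix $\delta>0$ with $4\sqrt N\delta<\eps$. Choose an increasing homeomorphism $(-\delta,\delta)\to\R$ which is the identity near $0$, and extend it by $\infty$ to a self-map of $S^1$. We denote all its smash powers by $\kappa:S^k\to S^k$. They are homotopic to the identity. For $e:M\to\R^k$ as in Section \ref{SScj}, define
\[
\rho_e:\Th_e(K)\to\Gamma(K)_k,\qquad
\rho_e(v,\gamma)=\bigl(x\mapsto\kappa(v-e(x)),\ x\mapsto\psi_{\ev(\gamma),x}\circ\gamma\bigr).
\]
If $\kappa(v-e(x))\ne\infty$, then $|v-e(x)|<\eps/2$. In that case $v\notin\partial\nu_e$, and $|\ev(\gamma)-x|\le2|v-e(x)|<\eps$ because $e$ does not decrease distances. So $\rho_e$ is well defined. It is natural in $K$.

The next proposition is a case of twisted Atiyah duality \cite{atiyah,klein01,maysig}. We include a proof because we need it for this particular map.

\begin{prop}\label{Patiyah}
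Fix an integer $i$, and put $k=m+N$ and $n=i+k$. For large $m$, the map $\sigma\circ(\id\wedge\rho):S^m\wedge\Th(K)\to\Gamma(K)_k$ is bijective on $\pi_n$. Hence $\rho$ defines a stable equivalence $\Sigma^{-N}\Th(K)\to\Gamma(K)$.
\end{prop}
\begin{proof}
We describe both homotopy groups by closed manifolds of dimension $i+d$. Regard $M$ as a submanifold of $0\times\R^N\subset\R^k$.

By the Pontryagin--Thom theorem \cite[Chapter II]{stong}, $\pi_n(S^m\wedge\Th(K))$ is the set of bordism classes of triples
\[
\text{(a)}\qquad P\subset\R^n,\qquad\gamma:P\to M^K,\qquad\beta:\nu P\cong\R^k/g^*TM .
\]
Here $\nu P$ is the normal bundle and $g=\ev\circ\gamma$. We may take $g$ smooth, since $\ev$ is a fibration.

Similarly, $\pi_n\Gamma(K)_k$ is the set of bordism classes of triples
\[
\text{(b)}\qquad P'\subset\R^n\times M,\qquad\gamma:P'\to M^K,\qquad\beta':\nu P'\cong\R^k,
\]
where $\gamma$ lifts the projection to $M$. Indeed, by $(*)$ a class is represented by a map $f:S^n\times M\to S^k$ with $f(\infty\times M)=\infty$, together with a label $c$. We take $P'=f^{-1}(0)$ and $\gamma=c|_{P'}$. The usual proof of Pontryagin's theorem \cite[\S7]{milnor} applies with labels, for two reasons. First, the homotopies which make $0$ a regular value of $f$, and then turn $f$ into the collapse map of a small tube around $P'$, can be taken constant on $f^{-1}(\infty)$. So $c$ labels them by restriction. Second, since $\ev$ is a fibration, a label on a framed submanifold extends over a tube around it. For a bordism, this extension can be prescribed at the two ends.

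We compute our map in these terms. Near $P$, the collapse map of a triple (a) has the form $z\mapsto(w(z),\gamma(z))$ with $w(z)\in\R^k$ smooth. Its image has sphere part $f(z,x)=w(z)-x$ near $f^{-1}(0)$. Thus $P'$ is the graph of $g$. Its label is $\gamma$, because $\psi_{x,x}=\id$. The normal bundle of the graph fits in an exact sequence
\[
0\to g^*TM\to\nu P'\to\nu P\to0 .
\]
The framing $\beta'=df$ is minus the inclusion on $g^*TM$, and it induces $\beta$ on the quotients. The framings with these two properties form an affine space.

It therefore suffices to deform every triple (b) so that
\begin{itemize}
\item[(i)] the projection $P'\to\R^n$ is an embedding, so that $P'$ is a graph, and
\item[(ii)] $\beta'$ is minus the inclusion on $g^*TM$,
\end{itemize}
and to do the same for every bordism, keeping fixed a boundary which already satisfies (i) and (ii). The dimensions involved are at most $i+d+1$, independently of $m$. For large $m$, general position gives (i) by a small isotopy which does not change the $M$-coordinate, so the label is kept. The monomorphisms $g^*TM\to\R^k$ are the sections of a bundle with $(k-d-1)$-connected fiber. For large $m$ any two of them which agree on the boundary are therefore homotopic relative to it. Such a homotopy lifts to a homotopy of $\beta'$, which gives (ii).

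The last assertion follows from (S3).
\end{proof}

\subsection{Comparison with the Cohen--Jones product}

\begin{proof}[Proof of Theorem \ref{main} (1)]
By Lemma \ref{Ltot} and Proposition \ref{Patiyah}, $\rho$ defines an isomorphism $\LMTM\cong\LMT$ in $\Ho(\SP)$. By Definition \ref{Dcj}, it preserves products if there are pointed homotopies
\[
\rho_{e_1}\circ h_1\circ j\simeq\sigma\circ(\id\wedge\rho)\qquad\text{and}\qquad\rho_{e_1}\circ\mu\simeq\rho\cdot\rho
\]
of maps into $\Gamma(\T)_{2N}$.

The maps $\rho_{e_t}\circ h_t\circ j$ form a homotopy from $\rho_{e_1}\circ h_1\circ j$ to $\rho_{e_0}\circ j=\sigma\circ(\kappa\wedge\rho)$. Since $\kappa\simeq\id$, this gives the first homotopy.

The maps $\rho_{e_1}\circ\mu$ and $\rho\cdot\rho$ have the same sphere part, namely $\kappa(v_1-x)\wedge\kappa(v_2-x)$. Their labels are two lifts $c,c':W\to LM$ of the coordinate $x$, where
\[
W=\{(v_1,\gamma_1,v_2,\gamma_2,x)\mid \ev(\gamma_r)=\pi(v_r),\ v_r-x\in(-\delta,\delta)^N\text{ for }r=1,2\}.
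\]
By $(*)$, it suffices to show that $c$ and $c'$ are homotopic over $M$. On the subspace $W_0=\{v_1=v_2=x\}$ both are equal to $\gamma_1*\gamma_2$. Define $H_s:W\to W$ by keeping $x$ fixed and replacing $(v_r,\gamma_r)$ with
\[
v_r^s=(1-s)v_r+sx,\qquad\gamma_r^s=\psi_{\pi(v_r),\pi(v_r^s)}\circ\gamma_r .
\]
This makes sense because $\pi(v_r)$ and $\pi(v^s_r)$ lie within $2\sqrt N\delta<\eps/2$ of $x$. We have $H_0=\id$ and $H_1(W)\subset W_0$. Hence $c\simeq cH_1=c'H_1\simeq c'$ over $M$.
\end{proof}

\section{Comparison with topological Hochschild cohomology}\label{Sequiv}

Choose stable equivalences of monoids $A\to F(M)\to B$ with $A$ cofibrant and $B$ fibrant. We construct a multiplicative termwise equivalence $\CL^\bullet\to\thc^\bullet(A,B)$, and then show that it remains an equivalence after totalization.

\subsection{The transposition map}

Let $\chi:\CL^n\to\thc^n(F(M),F(M))$ be adjoint to the morphism $\CL^n\otimes F(M)^{\otimes n}\to F(M)$ which sends $(f;y_1,\dots,y_n),g_1,\dots,g_n$ to the function
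\[
x\longmapsto f(x)\wedge g_1(y_1(x))\wedge\dots\wedge g_n(y_n(x)).
\]
The value is understood to be $\infty$ where $f(x)=\infty$.

\begin{prop}\label{Pchi}
The morphisms $\chi$ are cosimplicial and preserve the McClure--Smith products. The composite
\[
\bar\chi:\CL^\bullet\xrightarrow{\ \chi\ }\thc^\bullet(F(M),F(M))\longrightarrow\thc^\bullet(A,B)
\]
is a termwise stable equivalence.
\end{prop}
\begin{proof}
We compare adjoints. As $F(M)$ is commutative, in each composite below the sphere coordinates occur in the order of the tensor factors. So we need only compare the points at which the functions $g_r$ are evaluated. Let $a=(f;y_1,\dots,y_n)$ and $a'=(f';y'_1,\dots,y'_q)$. Multiplying the value of $\chi(a)$ by $g_r$, on either side, evaluates $g_r$ at $x$. In each row of the following table, both morphisms therefore use the points listed.
\[
\begin{array}{ll@{\qquad}l}
d^0\chi(a),&\chi(d^0a):&x,y_1,\dots,y_n\\
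d^i\chi(a),&\chi(d^ia):&y_1,\dots,y_i,y_i,\dots,y_n\quad(1\le i\le n)\\
d^{n+1}\chi(a),&\chi(d^{n+1}a):&y_1,\dots,y_n,x\\
s^i\chi(a),&\chi(s^ia):&y_1,\dots,y_i,y_{i+2},\dots,y_n\\
\chi(a)\cdot\chi(a'),&\chi(a\cdot a'):&y_1,\dots,y_n,y'_1,\dots,y'_q
\end{array}
\]
This proves the first assertion.

Put $C=\Sigma^\infty M_+$. Write $[-,-]$ for the internal hom of $\Ho(\SP)$, and $D=[-,\Sph]$. By (S1) and (S2), $\CL^n=(C^{\otimes n})^M$ with its evaluation map represents $[C,C^{\otimes n}]$. In particular $F(M)$, $A$ and $B$ represent $DC$. By (S4), $\thc^n(A,B)$ represents
\[
[(DC)^{\otimes n},DC]\cong[C,D((DC)^{\otimes n})].
\]
Under these identifications, the formula for $\chi$ says that $\bar\chi$ is induced by the canonical morphism $C^{\otimes n}\to D((DC)^{\otimes n})$. This is an isomorphism by Spanier--Whitehead duality, since $M$ is a finite complex.
\end{proof}

\subsection{Convergence of the totalization}

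The next proposition is the only step which uses simple connectivity.

\begin{prop}\label{Pconv}
If $M$ is simply connected, then $\tot\CL^\bullet\to\holim_n\CL^\bullet$ is an isomorphism on $\pi_i$ for $i\le n-d$.
\end{prop}
\begin{proof}
Let $K_\emptyset$ be the polygon $[0,n+1]/0\sim n+1$, pointed at $0$. For $S\subset[n]$, let $K_S$ be obtained from it by removing the open edges $(r,r+1)$ with $r\in S$. Restriction makes $Y^S=\Gamma(K_S)$ an $(n+1)$-cube. We first identify our morphism with $Y^\emptyset\to\holim_nY$, and then estimate the total fiber of $Y$.

If $|S|=p+1>0$, then $K_S$ has $p+1$ contractible components. Numbering them along the polygon from the basepoint gives a pointed homotopy equivalence $K_S\to[p]$, and so a level equivalence $\CL^p\to Y^S$. Restoring an edge merges two cyclically adjacent components, which corresponds to a coface of $\CL^\bullet$. These equivalences are therefore natural in $S$, and they give a level equivalence $\holim_n\CL^\bullet\to\holim_nY$.

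For $t\in\Delta^n$, let $\ell_t:K_\emptyset\to\T$ be the map which takes each edge $[r,r+1]$ affinely onto $[t_r,t_{r+1}]$. If $t\in\Delta^S$, then $\ell_t$ is constant on each component of $K_S$. By Lemma \ref{Ltot}, the composite
\[
\Gamma(\T)\cong\tot\CL^\bullet\to\holim_n\CL^\bullet\to\holim_nY
\]
thus sends $a$ to the family $\Delta^S\ni t\mapsto(\ell_t|_{K_S})^*a$. Let $b$ be the barycenter of $\Delta^n$. Replacing $\ell_t$ with $\ell_{(1-s)t+sb}$, $0\le s\le1$, deforms this composite to
\[
\Gamma(\T)\xrightarrow{\ \ell_b^*\ }Y^\emptyset\longrightarrow\holim_nY .
\]
Since $\ell_b$ is a homeomorphism, it remains to show that $\pi_i$ of the total fiber of $Y$ vanishes for $i\le n-d$.

Consider the cube of spaces $S\mapsto M^{K_S}$. Its square faces are pullbacks of fibrations. The fibers of $M^{K_{[n]\setminus\{r\}}}\to M^{K_{[n]}}=M^{n+1}$ are spaces of paths in $M$ with fixed ends. They are nonempty and path-connected because $M$ is simply connected. By (C2), the map $\hocolim_{S\ne[n]}M^{K_S}\to M^{n+1}$ is $(2n+1)$-connected.

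The normal bundle of $M\subset\R^N$ is orientable, of rank $N-d$. By the Thom isomorphism, the total cofiber $G$ of the cube $S\mapsto\Th(K_S)$ has no reduced homology in degrees $\le2n+1+N-d$. By the Hurewicz theorem, $\pi_*\Sigma^\infty G$ vanishes in the same range. Proposition \ref{Patiyah} and the naturality of $\rho$ identify $\pi_i$ of the total fiber of $Y$ with $\pi_{i+N+n+1}\Sigma^\infty G$. This group is zero for $i\le n-d$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (2)}

Put $Z^\bullet=\thc^\bullet(A,B)$, which is Reedy fibrant by Lemma \ref{Lthc}. By Proposition \ref{Pchi}, $\tot\bar\chi:\LMT\to\thc(A,B)$ is a morphism of $\B$-algebras.

The terms of $\CL^\bullet$ and $Z^\bullet$ are semistable. By Proposition \ref{Pchi}, (S1) and (S2), the morphism $\holim_n\CL^\bullet\to\holim_nZ^\bullet$ is therefore a $\pi_*$-isomorphism. Together with Proposition \ref{Pconv} and (C1), this shows that
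\[
\pi_i\LMT\longrightarrow\pi_i\tot_nZ^\bullet
\]
is an isomorphism for $n\ge i+d$. Hence each tower $\{\pi_i\tot_nZ^\bullet\}_n$ is eventually constant. The Milnor exact sequence now shows that $\tot\bar\chi$ is a $\pi_*$-isomorphism, and so a stable equivalence.

Suppose first that $Q$ is obtained from a trivial cofibration of monoids $A\to Q$ with $Q$ fibrant. Since $B$ is fibrant, $A\to B$ extends to a stable equivalence of monoids $Q\to B$. By Lemma \ref{Lthc} we have stable equivalences of $\B$-algebras
\[
\LMT\xrightarrow{\ \tot\bar\chi\ }\thc(A,B)\longleftarrow\thc(Q,Q).
\]
Any other fibrant and cofibrant replacement $Q'$ of $F(M)$ receives a stable equivalence of monoids $Q\to Q'$. The same lemma then gives stable equivalences of $\B$-algebras $\thc(Q,Q)\to\thc(Q,Q')\leftarrow\thc(Q',Q')$. \qed

\begin{thebibliography}{99}
\bibitem{atiyah} M. F. Atiyah, \emph{Thom complexes}, Proc. London Math. Soc. 11 (1961), 291--310.
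\bibitem{bm} A. J. Blumberg and M. A. Mandell, \emph{$E_2$ structures and derived Koszul duality in string topology}, arXiv:1801.03549.
\bibitem{bousfield} A. K. Bousfield, \emph{On the homology spectral sequence of a cosimplicial space}, Amer. J. Math. 109 (1987), 361--394.
\bibitem{bk} A. K. Bousfield and D. M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.
\bibitem{cs} M. Chas and D. Sullivan, \emph{String topology}, arXiv:math/9911159.
\bibitem{cohen} R. L. Cohen, \emph{Multiplicative properties of Atiyah duality}, Homology Homotopy Appl. 6 (2004), 269--281.
\bibitem{cj} R. L. Cohen and J. D. S. Jones, \emph{A homotopy theoretic realization of string topology}, Math. Ann. 324 (2002), 773--798.
\bibitem{cj2} R. L. Cohen and J. D. S. Jones, \emph{Gauge theory and string topology}, arXiv:1304.0613.
\bibitem{ck} R. L. Cohen and J. R. Klein, \emph{Umkehr maps}, Homology Homotopy Appl. 11 (2009), 17--33.
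\bibitem{goodwillie} T. G. Goodwillie, \emph{Calculus II: Analytic functors}, $K$-Theory 5 (1992), 295--332.
\bibitem{hss} M. Hovey, B. Shipley and J. Smith, \emph{Symmetric spectra}, J. Amer. Math. Soc. 13 (2000), 149--208.
\bibitem{klein01} J. R. Klein, \emph{The dualizing spectrum of a topological group}, Math. Ann. 319 (2001), 421--456.
\bibitem{klein06} J. R. Klein, \emph{Fiber products, Poincar\'e duality and $A_\infty$-ring spectra}, Proc. Amer. Math. Soc. 134 (2006), 1825--1833.
\bibitem{malm} E. J. Malm, \emph{String topology and the based loop space}, arXiv:1103.6198.
\bibitem{mms} M. A. Mandell, J. P. May, S. Schwede and B. Shipley, \emph{Model categories of diagram spectra}, Proc. London Math. Soc. 82 (2001), 441--512.
\bibitem{maysig} J. P. May and J. Sigurdsson, \emph{Parametrized homotopy theory}, Math. Surveys Monogr. 132, Amer. Math. Soc., 2006.
\bibitem{ms} J. E. McClure and J. H. Smith, \emph{Cosimplicial objects and little $n$-cubes, I}, Amer. J. Math. 126 (2004), 1109--1153.
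\bibitem{milnorcw} J. Milnor, \emph{On spaces having the homotopy type of a CW-complex}, Trans. Amer. Math. Soc. 90 (1959), 272--280.
\bibitem{milnor} J. Milnor, \emph{Topology from the differentiable viewpoint}, University Press of Virginia, 1965.
\bibitem{moriya} S. Moriya, \emph{On Cohen--Jones isomorphism in string topology}, arXiv:2003.03704.
\bibitem{sinha} D. P. Sinha, \emph{The topology of spaces of knots: cosimplicial models}, Amer. J. Math. 131 (2009), 945--980.
\bibitem{stong} R. E. Stong, \emph{Notes on cobordism theory}, Princeton University Press, 1968.
\end{thebibliography}
\end{document}
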